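# The optimal universal constants in L¹ bandwidth selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Devroye and Lugosi (1996) gave a data-driven bandwidth whose expected L¹ error is asymptotically at most 3 times that of the best bandwidth, for every density in every dimension. We show that 3 cannot be replaced by 1 for any kernel. For every square-integrable nonnegative kernel the best constant is at least (3+√2)/2. For the Gaussian kernel it tends to 3 with the dimension, and in every fixed dimension it equals 3 for a dense set of nonnegative kernels. If arbitrary estimators may compete with the best bandwidth, the optimal constant is exactly 2 for all standard nonnegative kernels. Each lower bound holds at every density outside a set of first category.

## 1. Problem and results

Write $\|\cdot\|$ for the $L^1(\mathbb R^d)$ norm, $|A|$ for Lebesgue measure, and $g(A)=\int_A g$. Let $\mathcal D$ be the complete metric space of probability densities under $\|\cdot\|$. A *kernel* is a function $K\in L^1$ with $\int K=1$, and $K_h=h^{-d}K(\cdot/h)$. For an i.i.d. sample $X_1,\dots,X_n$ from $f\in\mathcal D$, put

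$$f_{n,h}=\frac1n\sum_{i\le n}K_h(\cdot-X_i),\qquad R_n(h,f)=\mathbb E_f\|f_{n,h}-f\|,\qquad R_n^*(f)=\inf_{h>0}R_n(h,f).$$

An *estimator* is a sequence $q=(q_n)$ of measurable $L^1$-valued functions of the sample. Set

$$\Gamma(q,f)=\limsup_{n\to\infty}\frac{\mathbb E_f\|q_n-f\|}{R_n^*(f)}.$$

A *selector* is an estimator $q_n=f_{k_n,H_n}$, where $H_n>0$ is any measurable function of the whole sample and the deterministic integers $k_n\le n$ tend to infinity. The usual case is $k_n=n$; smaller $k_n$ allows sample splitting. Define

$$C(K)=\inf_{\text{selectors }q}\ \sup_{f\in\mathcal D}\Gamma(q,f).$$

### Previous results

In $L^2$, cross-validation is asymptotically optimal for all bounded densities (Stone [14]). In $L^1$, asymptotically optimal selectors are known under smoothness and tail assumptions (Hall and Wand [11], Devroye [6]). The best result valid for all densities is the bound $C(K)\le3$ of Devroye and Lugosi [8, 9], under regularity conditions on $K$. It leaves open whether some selector attains the constant 1, and whether 3 can be lowered at all. I know of no previous lower bound exceeding 1.

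For selection among arbitrary *fixed* candidate densities, the constants are known. They are 3 if a candidate must be returned [15, 4, 1] and 2 otherwise [5, 4, 3]. Those lower bounds design the candidates freely and let the true density depend on $n$. In our problem the candidates are smoothings of the sample itself, all $h>0$ are available, and one density must be bad for infinitely many $n$.

### New results

Call $K$ *regular* if it is a square-integrable density and $\|K_t-K\|\le A(t-1)$ for some $A$ and all $t\ge1$. Smooth compactly supported densities are regular. So are square-integrable densities that are nonincreasing along rays from 0, because then $K_t\ge t^{-d}K$. This covers the Gaussian, Epanechnikov and uniform kernels.

A set is *residual* if it contains a countable intersection of dense open sets. Let $\underline C(K)$ be the largest $c$ such that every selector has $\Gamma(q,f)\ge c$ on a residual subset of $\mathcal D$. By Baire's theorem, $\underline C(K)\le C(K)$. Neither constant changes when $K$ is rescaled. Section 6 verifies that $C(K)\le3$ for all regular $K$.

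**Theorem 1.** For every kernel, possibly signed, and every estimator $q$, we have $\Gamma(q,f)\ge2$ on a residual subset of $\mathcal D$. If $K$ is regular, some density-valued estimator has $\Gamma(q,f)\le2$ for all $f$.

**Theorem 2.** For every square-integrable density $K$, in every dimension,
$$\underline C(K)\ge\frac{3+\sqrt2}{2}=2.207\ldots$$

**Theorem 3 (the constant 3 is sharp).**

(a) For each $d$, let $K^{(d)}$ be a density on $\mathbb R^d$ with $\|K^{(d)}\|_2\le A^d$, where $A$ is fixed. Suppose that independent $Z,Z'\sim K^{(d)}$ satisfy $|Z|^2/d\to1$ and $\langle Z,Z'\rangle/d\to0$ in probability. Then $\liminf_d\underline C(K^{(d)})\ge3$. If the kernels are regular, $C(K^{(d)})\to3$.

(b) In every dimension, there are smooth, symmetric, compactly supported densities $K$ with $\underline C(K)$ arbitrarily close to 3.

(c) In every dimension, every regular kernel is an $L^1$ limit of regular kernels with $\underline C(K)=C(K)=3$.

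After rescaling, (a) applies to products of any centred, square-integrable density on $\mathbb R$ of finite variance, and in particular to the Gaussian kernel. It also applies to the spherical kernels proportional to $(1-|x|^2)_+^p$ for fixed $p\ge0$.

The exact value of $C(K)$ for a fixed standard kernel in a fixed dimension is not determined here. The limit superior in $\Gamma$ is essential: Devroye [7] found deterministic bandwidths for which the limit inferior is 1 for every $f$.

### Method

We follow the scheme that Merkl and Mohammadi [13] used for threshold estimation. In every open set of models one finds a perturbation that the sample cannot detect. Baire's theorem then gives a fixed model that is bad infinitely often.

Their two-point entropy bound hides only perturbations of $L^1$ size $O(n^{-1/2})$, which is too small here. We use random fine-scale perturbations instead, with a birthday argument as in [5, 4, 1]. The main work is to make the kernel estimates themselves form a hard configuration. For Theorem 3 this configuration resembles the one behind the bound $3-2/N$ for $N$ fixed candidates in [1].

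## 2. Category and hidden perturbations

**Lemma 1.** Fix an estimator $q$ and $c_0>0$. Suppose that for every $c\in(0,c_0)$ and every nonempty open $\mathcal U\subset\mathcal D$, there are arbitrarily large $n$ for which some $F\in\mathcal U$ satisfies
$$\mathbb E_F\|q_n-F\|>cR_n^*(F).\tag{1}$$
Then $\Gamma(q,f)\ge c_0$ on a residual set.

*Proof.* Since $\|F^{\otimes n}-G^{\otimes n}\|\le n\|F-G\|$, both $\mathbb E_F\min(\|q_n-F\|,T)$ and $R_n(h,F)$ are continuous in $F$. Taking a supremum over $T$ and an infimum over $h$ shows that the left side of (1) is lower semicontinuous and the right side is upper semicontinuous.

So the set of $F$ satisfying (1) for some $n\ge N$ is open. It is dense by hypothesis. Intersect over $N$ and rational $c\in(0,c_0)$. ∎

The next lemma lets us treat a function $m$ as if it were the true density, at an extra cost $\|f-m\|$ to every estimator.

**Lemma 2.** Fix $n$, $f\in\mathcal D$, $c>0$ and an integer $M\ge3$. For finitely many $j$, let $\lambda_j,h_j>0$ and let $m_j$ be functions with $0\le m_j\le(1+1/M)f$. Suppose that
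$$\sum_j\lambda_j\Big(\|f-m_j\|+\big(1-\tfrac2M\big)\mathbb E_f\|q_n-m_j\|\Big)>c\sum_j\lambda_j\Big(\|f-m_j\|+\mathbb E_f\|f_{n,h_j}-m_j\|\Big).\tag{2}$$
Then (1) holds for some $F\in\mathcal D$ satisfying $|F-f|\le M|m_j-f|$ for some $j$.

*Proof.* Fix $m=m_j$ and put $u=m-f$. Split each dyadic cube $Q$ of side $2^{-\ell}$ into $M$ Borel pieces having equal integrals of $u_+$ and equal integrals of $u_-$. Choose one piece from each cube, independently and uniformly. Let $S$ be their union, and set
$$F=m-Mu\mathbf 1_S .$$
On $S$ we have $F=f-(M-1)u\ge0$, and elsewhere $F=m\ge0$. Also $F(Q)=f(Q)$, so $F$ is a density. Moreover,
$$|F-f|\le M|u|,\qquad \mathbb E F(x)=f(x),\qquad \int_Q|F-m|=\int_Q|u|.$$

Draw $F$, then draw the sample from $F$. Let $\Omega_\ell$ be the event that the $n$ points lie in distinct cubes. On $\Omega_\ell$, the marginal density of the sample is exactly $f^{\otimes n}$. The events $\Omega_\ell$ increase to an event of full $f^{\otimes n}$-measure. Since $\|f_{n,h}-F\|\le\|u\|+\|f_{n,h}-m\|$ and this is bounded,
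$$\limsup_{\ell}\ \mathbb E R_n(h,F)\le\|u\|+\mathbb E_f\|f_{n,h}-m\|.\tag{3}$$

Given the sample, the piece chosen in an unvisited cube is still uniform. At a point of such a cube, the conditional mean of $|q_n-F|$ is
$$\big(1-\tfrac1M\big)|q_n-m|+\tfrac1M|q_n-m+Mu|\ \ge\ |u|+\big(1-\tfrac2M\big)|q_n-m|.$$
On a visited cube, $\int_Q|q_n-F|\ge\int_Q|q_n-m|-\int_Q|u|$. The conditional mean of $\|q_n-F\|$ is therefore at least
$$\|u\|+\big(1-\tfrac2M\big)\|q_n-m\|-2n\sup_Q\int_Q|u|.$$
The last term tends to 0 as $\ell\to\infty$. Integrating over $\Omega_\ell$ and using monotone convergence gives
$$\liminf_\ell\ \mathbb E\,\mathbb E_F\|q_n-F\|\ge\|u\|+\big(1-\tfrac2M\big)\mathbb E_f\|q_n-m\|.\tag{4}$$

By (2)–(4), for large $\ell$, some $j$ and some realization of $F$ satisfy $\mathbb E_F\|q_n-F\|>cR_n(h_j,F)$. ∎

### Periodic modulation

A *step density* is a density that is a finite linear combination of indicators of dyadic cubes. Step densities are dense in $\mathcal D$.

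Let $\mathbb T=\mathbb R^d/P\mathbb Z^d$ carry normalized Haar measure, with $L^1$ norm $\|\cdot\|_{\mathbb T}$. For a function $\psi$ on $\mathbb T$, write $\psi_t=K_t*\psi$ and $\psi_0=\psi$. Let $g$ be a step density and let $\psi$ be bounded. We always take $s=2^{-\ell}/P$ with $\ell$ large. Then
$$\int g(x)\psi(x/s)\,dx=\int_{\mathbb T}\psi .\tag{5}$$
For fixed $t>0$, as $s\to0$,
$$\big\|K_{st}*\big(g\,\psi(\cdot/s)\big)-g\,\psi_t(\cdot/s)\big\|\le\|\psi\|_\infty\int|K(y)|\,\|g(\cdot-sty)-g\|\,dy\to0.\tag{6}$$

For fixed $f$ and $h$, the law of large numbers in $L^1$ gives $\mathbb E_f\|f_{n,h}-K_h*f\|\to0$. Since $K_h*f\to f$ as $h\to0$, it follows that $R_n^*(f)\to0$.

### Proof of the lower bound in Theorem 1

Fix a nonempty open $\mathcal U$, a step density $g\in\mathcal U$, an integer $M\ge3$ and $\delta>0$. Take $P=1$ and $\nu(x)=\cos2\pi x_1$. By the Riemann–Lebesgue lemma, $\nu_t\ne\nu$ for some $t$. Put
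$$f=g\,(1+\varepsilon\nu(\cdot/s)),\qquad m=g\,(1+\varepsilon\nu_t(\cdot/s)).$$
For small $\varepsilon>0$, independently of $s$, we have $f\in\mathcal D$ and $0\le m\le(1+1/M)f$, and every density $F$ with $|F-f|\le M|m-f|$ lies in $\mathcal U$. By (5), $b=\|f-m\|>0$ does not depend on $s$. By (6), we may fix $s$ so that $\|K_{st}*f-m\|\le\delta b$.

If $\mathbb E_f\|q_n-f\|>2R_n^*(f)$ for infinitely many $n$, take $F=f$ in (1).

Otherwise $\mathbb E_f\|q_n-f\|\to0$, so $\mathbb E_f\|q_n-m\|\to b$. Also $\limsup_n\mathbb E_f\|f_{n,st}-m\|\le\delta b$. Lemma 2 gives (1) for all large $n$ whenever $c<(2-2/M)/(1+\delta)$. Since $M$ and $\delta$ are arbitrary, Lemma 1 applies with $c_0=2$. ∎

*Remark.* The same proof works in the complete space of densities on $[0,1]^d$ with $1/2\le f\le2$, starting from step densities with values strictly between these bounds. So the $L^1$ analogue of Stone's theorem fails even in that class.

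## 3. A deterministic criterion for selectors

To go beyond 2, we must also penalize small bandwidths. We do so by spreading a little mass over a very large remote cube.

From now on $K$ is a square-integrable density. Given densities $\varphi_1,\dots,\varphi_I$, define
$$D(t,t')=\sum_{i=1}^I\|K_t*\varphi_i-K_{t'}*\varphi_i\|\qquad(t,t'\ge0),$$
with the convention $K_0*\varphi_i=\varphi_i$.

**Proposition 3.** Fix $a,\tau>0$, $\eta\in(0,1/2)$, and a set $E$ of finite measure with $K(E)\ge1-\eta$. For finitely many $j$, fix $t_j,\lambda_j>0$ and $\theta_j\in\{0,1\}$. If $\theta_j=1$, put $\alpha_j(t)=\beta_j=2a$. If $\theta_j=0$, put
$$\alpha_j(t)=2a(1-2\eta)\mathbf 1\{t\le\tau\},\qquad \beta_j=a\|K\|_2\,(|E|/\eta)^{1/2}(\tau/t_j)^{d/2}.$$
Then
$$\underline C(K)\ \ge\ \frac{\inf_{t>0}\sum_j\lambda_j\,[D(0,t_j)+D(t,t_j)+\alpha_j(t)]}{\sum_j\lambda_j\,[D(0,t_j)+\beta_j]}.\tag{7}$$

*Proof.* Normalize $\sum\lambda_j=1$. Fix a selector, a nonempty open $\mathcal U$, an integer $M\ge3$ and $\delta>0$. We choose $\nu,\varepsilon,s,n$ in this order.

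**Step 1: periodization.** We construct a period $P$ and a bounded mean-zero function $\nu$ on $\mathbb T$ with
$$\big|\,\|\nu_t-\nu_{t_j}\|_{\mathbb T}-D(t,t_j)\big|\le\delta\qquad\text{for all }t\ge0\text{ and all }j.\tag{8}$$

First, for every ball $B$,
$$\sup_{t\ge0}\sum_{z\in p\mathbb Z^d\setminus\{0\}}(K_t*\varphi_i)(B+z)\to0\qquad(p\to\infty).\tag{9}$$
Indeed, the translates are disjoint for large $p$. By $L^1$ approximation we may therefore assume that $K$ is bounded, and that $B$ and the supports of $K$ and $\varphi_i$ lie in $\{|x|\le R\}$. For $p>4R$, a nonzero term requires $p\le|z|\le(t+2)R$. This forces $t>2$ and $|z|\le2tR$. There are at most $(6tR/p)^d$ such terms, each at most $\|K\|_\infty t^{-d}|B|$. This proves (9).

Take $P=Ip$, and let $\tilde\nu$ be the density of the image on $\mathbb T$ of the measure $\sum_i\varphi_i(x-ipe_1)\,dx$. Taking images contracts $L^1$, so $\|\tilde\nu_t-\tilde\nu_{t_j}\|_{\mathbb T}\le D(t,t_j)$.

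For the reverse bound, let $A_i=B\cap\{K_{t_j}*\varphi_i>K_t*\varphi_i\}$. Integrate $\tilde\nu_{t_j}-\tilde\nu_t$ over the image of $\bigcup_i(A_i+ipe_1)$. By (9), the result is at least
$$\tfrac12D(t,t_j)-\sum_i(K_{t_j}*\varphi_i)(B^c)-o(1)$$
as $p\to\infty$, uniformly in $t$. The integrand has mean zero, so its norm is at least twice this. Choose $B$ large, then $p$ large. Truncating $\tilde\nu$ at a high level and subtracting the mean gives (8).

**Step 2: the densities.** Choose a step density $g\in\mathcal U$, and let $G=\{g>0\}$. Put $\omega=a\varepsilon$ and $\rho=\tau^d|E|/\eta$. Let $w$ be the uniform density on a cube $W=W_n$ with
$$|W|=\rho\,\omega\,n s^d,\qquad \operatorname{dist}(G,W)\ge n.$$
Define
$$f^G=g\,(1-\omega+\varepsilon\nu(\cdot/s)),\qquad m_j^G=g\,(1-\omega+\varepsilon\nu_{t_j}(\cdot/s)),$$
$$f=f^G+\omega w,\qquad m_j=m_j^G+(1-\theta_j)\omega w.$$

For small $\varepsilon$, independently of $s$ and $n$, we have $f\in\mathcal D$ and $0\le m_j\le(1+1/M)f$, and every density $F$ with $|F-f|\le M|m_j-f|$ lies in $\mathcal U$. We also require $\varepsilon(2I+2a)\le1/4$. By (5) and (8),
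$$\big|\,\|f-m_j\|-\varepsilon(D(0,t_j)+\theta_ja)\big|\le\varepsilon\delta.\tag{10}$$
By (6), fix $s$ so that $\|K_{st_j}*f^G-m_j^G\|\le\varepsilon\delta$ for all $j$. The limits in Steps 3–5 are as $n\to\infty$.

Write $f_{k,h}=f^G_{k,h}+f^W_{k,h}$, separating the contributions of the observations in $G$ and in $W$.

**Step 3: the oracle.** We claim that
$$\mathbb E_f\|f_{n,st_j}-m_j\|\le\varepsilon(\beta_j-\theta_ja+\delta)+o(1).\tag{11}$$

Let $h=st_j$. The law of $K_h(\cdot-X_1)\mathbf 1\{X_1\in G\}$ does not depend on $n$. The law of large numbers therefore gives $\mathbb E\|f^G_{n,h}-m_j^G\|\le\varepsilon\delta+o(1)$. If $\theta_j=1$, then (11) follows from $\mathbb E\|f^W_{n,h}\|=\omega$.

Suppose $\theta_j=0$. Since $h$ is fixed and $W$ grows, $\|K_h*w-w\|\to0$. Hence the bias of $f^W_{n,h}$ as an estimate of $\omega w$, and its expected mass outside $W$, are $o(1)$. Its variance at each point is at most $\omega\|K\|_2^2/(nh^d|W|)$. Integrating the standard deviation over $W$ gives
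$$\mathbb E\|f^W_{n,h}-\omega w\|\le\omega\sqrt\rho\,\|K\|_2\,t_j^{-d/2}+o(1)=\varepsilon\beta_j+o(1).$$

**Step 4: all bandwidths at once.** Let $k=k_n$. We claim that there are random variables $\Delta_n\ge0$ with $\mathbb E\Delta_n\to0$ such that, for all $t>0$ and all $j$,
$$\|f_{k,st}-m_j\|\ge\varepsilon\big(D(t,t_j)+\alpha_j(t)-\theta_ja-2\delta\big)-\Delta_n.\tag{12}$$

Put $h=st$. By Cauchy–Schwarz, $f_{k,h}(G)\le|G|^{1/2}\|K\|_2h^{-d/2}$. This is at most $1/4$ when $h$ exceeds some fixed $h_*$. Since $m_j(G)=1-\omega\ge1/2$, the left side of (12) is then at least $1/4$, which suffices.

For $h\le h_*$, each kernel puts mass $o(1)$ farther than $n/2$ from its centre, uniformly in $h$. Hence
$$\|f_{k,h}-m_j\|\ge\|f^G_{k,h}-m_j^G\|+\|f^W_{k,h}-(1-\theta_j)\omega w\|-o(1).\tag{13}$$

*The first term of (13).* Let $\pi$ send a measure to its image under $x\mapsto x/s$ modulo $P\mathbb Z^d$. Let $\mu=k^{-1}\sum_{i\le k}\mathbf 1\{X_i\in G\}\delta_{X_i}$. Then
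$$\pi f^G_{k,st}=K_t*\pi\mu,\qquad \pi f^G=1-\omega+\varepsilon\nu,\qquad \pi m_j^G=1-\omega+\varepsilon\nu_{t_j}.$$
Choose a continuous density $J$ on $\mathbb T$ with $\|J*\nu-\nu\|_{\mathbb T}\le\delta/2$. The map $\pi$ and convolution with $J$ or $K_t$ are contractions, so
$$\|f^G_{k,st}-m_j^G\|\ge\varepsilon\|J*(\nu_t-\nu_{t_j})\|_{\mathbb T}-\|J*(\pi\mu-\pi f^G)\|_{\mathbb T}.$$
By (8), the first term on the right is at least $\varepsilon(D(t,t_j)-2\delta)$. The second does not depend on $t$ and has mean $O(k^{-1/2})$.

*The second term of (13).* Let $\hat\omega$ be the fraction of the first $k$ observations that lie in $W$. Then $\mathbb E|\hat\omega-\omega|\to0$. If $\theta_j=1$, the term equals $\hat\omega$, as required. If $\theta_j=0$ and $t>\tau$, we need only that it is nonnegative.

If $\theta_j=0$ and $t\le\tau$, let $S$ be the union of the sets $X_i+hE$ over those observations. Then $f^W_{k,h}(S)\ge(1-\eta)\hat\omega$, whereas
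$$\omega w(S)\le\omega\,k\hat\omega\,(s\tau)^d|E|/|W|\le\eta\hat\omega .$$
Comparing masses on $S$ and on its complement gives
$$\|f^W_{k,h}-\omega w\|\ge2(1-2\eta)\hat\omega-|\hat\omega-\omega|.$$
This proves (12).

**Step 5: conclusion.** Apply (12) at $t=H_n/s$, and take $h_j=st_j$ in Lemma 2. Let $U$ and $V$ be the numerator and denominator in (7). By (10)–(12), the left side of (2) is at least $(1-2/M)\varepsilon(U-3\delta)-o(1)$. The right side is at most $c\varepsilon(V+2\delta)+o(1)$.

If $c<U/V$, then (2) holds for all large $n$, provided $M$ was chosen large and $\delta$ small. Lemmas 2 and 1 finish the proof. ∎

## 4. Proof of Theorem 2

Fix $a>0$, a small $\eta>0$, an integer $N\ge1/\eta$, and a set $E$ as in Proposition 3. Take $\tau=1$ and $I=1$. For $1\le j\le N$, set $\theta_j=0$ and $\lambda_j=1/N$.

Choose an annulus $A=\{r\le|x|\le R\}$, with $r>0$, such that $K(A)\ge1-\eta$. Choose $t_1,\dots,t_N$ so large and so widely separated that $\beta_j\le\eta$ and the sets $t_jA$ are disjoint. Let $\varphi_1$ be uniform on a ball $B$ centred at 0, so small that
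$$\|K_{t_j}*\varphi_1-K_{t_j}\|\le\eta\quad(1\le j\le N),\qquad |B|^{1/2}\|K\|_2\le\eta.$$

The density $K_{t_j}*\varphi_1$ gives mass at least $1-2\eta$ to $t_jA$. Any density gives total mass at most 1 to these $N$ sets. Therefore
$$\frac1N\sum_{j=1}^ND(t,t_j)\ge2(1-2\eta-1/N)\ge2-6\eta\qquad(t\ge0).$$
For $t>1$ we have $(K_t*\varphi_1)(B)\le\eta$, so $D(0,t)\ge2-2\eta$.

Add an index $j=0$ with $\theta_0=1$, $\lambda_0=a$, and $t_0$ so small that $D(0,t_0)\le\eta$. Since $D(0,t_0)+D(t,t_0)\ge D(0,t)$, the sum in the numerator of (7) is at least
$$a\big(2a+2\cdot\mathbf 1\{t>1\}\big)+4+2a\,\mathbf 1\{t\le1\}-O(\eta)=2a^2+2a+4-O(\eta).$$
The denominator is at most $2a^2+2+O(\eta)$. Letting $\eta\to0$ gives
$$\underline C(K)\ge1+\frac{a+1}{a^2+1}.$$
Take $a=\sqrt2-1$. ∎

## 5. Proof of Theorem 3

We prove the lower bounds here. The matching upper bound is in Section 6.

**Corollary 4.** Suppose that $K(E)\ge3/4$, $|E|^{1/2}\|K\|_2\le\kappa$ and $2\kappa\tau^{d/2}\le1$. Suppose that $t_1,\dots,t_N\ge1$ and $x,y>0$ satisfy
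$$\max_jD(0,t_j)\le x,\qquad \inf_{t>\tau}\frac1N\sum_jD(t,t_j)\ge y.\tag{14}$$
Then $\underline C(K)\ge(x+y)/(x+2\kappa\tau^{d/2}y)$.

*Proof.* In Proposition 3 take $\eta=1/4$, $a=y$, $\theta_j=0$ and $\lambda_j=1/N$. This gives the bound with the average of the $D(0,t_j)$ in place of $x$. The bound is nonincreasing in $x$. ∎

We aim for $x\approx2$ and $y\approx4$. We will build $N$ densities $\varphi_i$ so that smoothing at $t_j$ moves $\varphi_j$ to a nearly disjoint set and nearly fixes the others. The next lemma ensures that no other bandwidth $t>\tau$ is a useful compromise.

Fix integers $N,L\ge2$ and numbers $v_1,\dots,v_N\in[1,2]$ that are linearly independent over $\mathbb Q$. Put
$$\Lambda_i=\{k\in\mathbb Z^N:k_i=0,\ 1\le k_l\le L\text{ for }l\ne i\},\qquad S_i(u)=\{k\cdot v\pm u:k\in\Lambda_i\}.$$

**Lemma 5.** For each $u_0>0$ there is $\gamma\in(0,1)$ such that, for every $u\ge u_0$, at least $2N-2$ pairs $(i,j)$ satisfy $\operatorname{dist}(S_i(u),S_i(v_j))>2\gamma$.

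*Proof.* Choose $\gamma<\min(1,u_0/2)$ so that the numbers $k\cdot v$, for integer vectors with $|k|_\infty\le L$, are more than $4\gamma$ apart.

If the pair $(i,j)$ fails, then $|u-k\cdot v|\le2\gamma$ for some such $k$ with $|k_i|=\mathbf 1\{i=j\}$. This $k$ is nonzero and is the same for all failing pairs. A row $i$ with $k_i\ne0$ has at least $N-1$ successful pairs. A row with $k_i=0$ has the successful pair $(i,i)$. So at least $2(N-1)$ pairs succeed. ∎

### Part (a)

Write $K=K^{(d)}$. The ball $E=\{|x|\le2\sqrt d\}$ has $K(E)\to1$ and $|E|\le(8\pi e)^{d/2}\le9^d$. Take $\kappa=(3A)^d$ and $\tau=1/(10A^2)$. Then $\kappa\tau^{d/2}\to0$.

Let $t_j=\sqrt{v_j}$. Let $\varphi_i$ be the average over $k\in\Lambda_i$ of the convolution products
$$K_{t_1}^{*k_1}*\cdots*K_{t_N}^{*k_N}.$$
Convolution with $K_{t_j}$ replaces $k$ by $k+e_j$. Hence $\|K_{t_j}*\varphi_i-\varphi_i\|\le2/L$ for $i\ne j$, and $D(0,t_j)\le2+2N/L$.

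Let $Y$ have the convolution law indexed by $k$, and let $Z\sim K$ be independent of it. Expanding the square and using the hypotheses gives
$$|Y+tZ|^2/d-(k\cdot v+t^2)\to0$$
in probability, uniformly for bounded $t$.

Put $b=\sqrt{2NL+3}$ and $T=4b$, and take $\gamma$ from Lemma 5 with $u_0=\tau^2$. Uniformly for $t\le T$, the density $K_t*\varphi_i$ gives mass $1-o(1)$ to the set where $|x|^2/d$ is within $\gamma$ of $S_i(t^2)$. For $\tau<t\le T$, at least $2N-2$ pairs therefore satisfy
$$\|K_t*\varphi_i-K_{t_j}*\varphi_i\|\ge2-o(1).$$

For $t>T$ all pairs satisfy this, uniformly in $t$. Indeed, with probability $1-o(1)$ we have $|Y|\le b\sqrt d$, $|Y+t_jZ|\le b\sqrt d$ and $|Z|\ge\sqrt d/2$. On that event $|Y+tZ|>b\sqrt d$ for all $t>T$.

Thus (14) holds with $x=2+2N/L$ and $y=4-4/N-o(1)$. Corollary 4 gives
$$\liminf_d\underline C(K^{(d)})\ge1+\frac{4-4/N}{2+2N/L}.$$
Let $L\to\infty$, then $N\to\infty$. ∎

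### Part (b)

Fix a smooth symmetric density $J$ supported in the unit ball of $\mathbb R^d$. For $\sigma<1/2$, let
$$K=\tfrac12J_\sigma(\cdot-e_1)+\tfrac12J_\sigma(\cdot+e_1).$$
With $E$ the union of the balls of radius $\sigma$ about $\pm e_1$, the quantity $\kappa=|E|^{1/2}\|K\|_2$ does not depend on $\sigma$.

Fix $\tau>0$, take $\gamma$ from Lemma 5 with $u_0=\tau$, and let $t_j=v_j$. Let $\varphi_i$ be the average of $J_{\gamma/2}(\cdot-(k\cdot v)e_1)$ over $k\in\Lambda_i$. Put $b=2NL+4$, $B=\{|x|\le b\}$ and $T=4b$. Then
$$\varphi_i(B)=(K_{t_j}*\varphi_i)(B)=1,\qquad (K_t*\varphi_i)(B)=0\quad(t>T).\tag{15}$$

If $\sigma T\le\gamma/2$ and $t\le T$, then $K_t*\varphi_i$ is supported where the first coordinate is within $\gamma$ of $S_i(t)$. Lemma 5 and (15) give the second condition in (14) with $y=4-4/N$.

As $\sigma\to0$, $K_{t_j}*\varphi_i$ tends in $L^1$ to the average of the translates of $\varphi_i$ by $\pm v_je_1$. For $i\neq j$ this average is within $2/L$ of $\varphi_i$. So the first condition in (14) holds with $x=2+3N/L$ for small $\sigma$.

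Consequently, for each integer $\ell\ge1$, we obtain a kernel $K^\ell$ and $N_\ell\ge2$ densities $\varphi_i$ satisfying (15) and (14) with
$$\tau=1/\ell,\qquad x=2+1/\ell,\qquad y=4-1/\ell.$$
Corollary 4 gives $\liminf_\ell\underline C(K^\ell)\ge3$. ∎

### Part (c)

Let $K^0$ be any regular kernel. For $\ell\ge1$, take $K^\ell$ and its associated $N_\ell,T_\ell,B_\ell,D^\ell,\varphi_i^\ell$ from part (b). Let $A_\ell$ be the regularity constant of $K^\ell$.

Choose positive weights $p_\ell$, $\ell\ge0$, summing to 1, with $p_0\ge7/8$ as close to 1 as desired. Let them decrease so fast that $\sum p_\ell A_\ell<\infty$ and
$$\sum_{r>\ell}p_r\le\epsilon_\ell:=\frac{p_\ell}{\ell N_\ell}\qquad(\ell\ge1).$$
Put $b_0=1$. Choose $b_\ell$ successively so large that $\|K^\ell_{b_\ell}\|_2\le1$ and
$$\|K^r_{tb_r/b_\ell}*\varphi_i^\ell-\varphi_i^\ell\|\le\epsilon_\ell\qquad(r<\ell,\ t\le T_\ell,\ i\le N_\ell).$$

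The kernel $K=\sum_\ell p_\ell K^\ell_{b_\ell}$ is regular, and $\|K-K^0\|\le2(1-p_0)$. Fix $E$ of finite measure with $K(E)\ge3/4$, and let $\kappa=|E|^{1/2}\|K\|_2$. The same $\kappa$ serves for every rescaling of $K$.

Fix $\ell\ge2$ and consider the rescaling $K'=K_{1/b_\ell}$. For $t\le T_\ell$,
$$\big\|K'_t*\varphi_i^\ell-(1-p_\ell)\varphi_i^\ell-p_\ell K^\ell_t*\varphi_i^\ell\big\|\le3\epsilon_\ell .$$
So the function $D'$ formed from $K'$ and the $\varphi_i^\ell$ differs from $p_\ell D^\ell$ by at most $6p_\ell/\ell$ on $[0,T_\ell]^2$.

For $t>T_\ell$, (15) gives $(K'_t*\varphi_i^\ell)(B_\ell)\le1-p_\ell$, while $(K'_{t_j}*\varphi_i^\ell)(B_\ell)\ge1-3\epsilon_\ell$. Hence
$$D'(t,t_j)\ge2N_\ell(p_\ell-3\epsilon_\ell)\ge p_\ell(4-6/\ell).$$

Thus $K'$ satisfies (14) with $\tau=1/\ell$, $x=p_\ell(2+7/\ell)$ and $y=p_\ell(4-7/\ell)$. The factor $p_\ell$ cancels in Corollary 4. Letting $\ell\to\infty$ gives $\underline C(K)\ge3$. ∎

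## 6. Upper bounds

We use two known results on finite selection. Part (i) below is Yatracos's minimum distance bound [15, 9]. The factor 2 in (ii) is due to Bousquet, Kane and Moran [4]. Its remainder term was made nearly optimal in [3] and optimal in [12, 2]. We include a multiplicative-weights proof (compare [12]) of the form we need.

**Lemma 6.** Let $g_1,\dots,g_N$ be densities, with $N\ge2$. From $m$ independent observations with density $f$, one can choose:

(i) an index $\hat\imath$ with $\mathbb E\|g_{\hat\imath}-f\|\le3\min_i\|g_i-f\|+C_0\sqrt{\log N/m}$, where $C_0$ is an absolute constant;

(ii) a density $\bar p$ with $\mathbb E\|\bar p-f\|\le2\min_i\|g_i-f\|+\sqrt{8\log N/m}$.

*Proof of (ii).* Let $\lambda$ be a positive probability vector. Let $Q^-(\alpha,x)$ and $Q^+(\alpha,x)$ be the lower and upper $\alpha$-quantiles of the values $g_i(x)$ under $\lambda$. At the endpoints set $Q^-(0,\cdot)=\min_i g_i$ and $Q^+(1,\cdot)=\max_i g_i$.

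Take the least $\alpha$ with $\int Q^+(\alpha,\cdot)\ge1$. By one-sided continuity it exists, and $\int Q^-(\alpha,\cdot)\le1$. So some convex combination $p$ of these two functions is a density, and $p(x)$ is an $\alpha$-quantile for each $x$.

Put $\chi_i=1$ where $g_i<p$ and $\chi_i=0$ where $g_i>p$. At each $x$, give the tied indices a common value in $[0,1]$ so that $\sum_i\lambda_i\chi_i(x)=\alpha$. Then $\int\chi_i(p-g_i)=\frac12\|p-g_i\|$. The functions $z_i(x)=\int\chi_ip-\chi_i(x)$ satisfy
$$|z_i|\le1,\qquad \sum_i\lambda_iz_i\equiv0,\qquad \int z_if\ge\tfrac12\big(\|p-g_i\|-\|f-g_i\|\big).$$

At step $r=1,\dots,m$, apply this construction with weights proportional to $\exp\big(\gamma\sum_{l<r}z_{l,i}(X_l)\big)$, obtaining $p_r$ and $z_{r,i}$. By Hoeffding's lemma, each step multiplies the total weight by at most $e^{\gamma^2/2}$. With $\gamma=\sqrt{2\log N/m}$, it follows that
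$$\sum_rz_{r,i}(X_r)\le\sqrt{2m\log N}\qquad\text{for every }i.$$
Take expectations and let $\bar p=m^{-1}\sum_rp_r$. By convexity, $\mathbb E\|\bar p-g_i\|\le\|f-g_i\|+\sqrt{8\log N/m}$. The triangle inequality finishes the proof. ∎

Versions of the next two facts appear in [10] and [8, 9]. We prove them under our assumptions.

**Lemma 7.** Let $K$ and $f$ be densities.

(i) For some $c>0$ and all large $n$, $R_n^*(f)=\inf_{1/n\le h\le1}R_n(h,f)\ge cn^{-2/5}$.

(ii) If $m=o(n)$, then $R_{n-m}(h,f)\le(1+o(1))R_n(h,f)$ uniformly in $h$.

*Proof.* Let $S_k=k(f_{k,h}-K_h*f)$. Jensen's inequality gives $\|K_h*f-f\|\le R_n(h,f)$ and
$$\mathbb E\|S_k\|\le\mathbb E\|S_n\|\le2nR_n(h,f)\qquad(k\le n).$$
For independent centred variables $\xi_i$, symmetrization and Khintchine's inequality give
$$\mathbb E\Big(\sum\xi_i^2\Big)^{1/2}\le\sqrt8\;\mathbb E\Big|\sum\xi_i\Big|.\tag{16}$$

(i) Here $c$ denotes positive constants depending on $K$ and $f$. Choose $\zeta\ne0$ at which the characteristic function $\hat f$ is nonzero. Then
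$$R_n(h,f)\ge|\hat f(\zeta)|\int(1-\cos(h\zeta\cdot x))K(x)\,dx\ge c\min(h^2,1).\tag{17}$$
The last step uses Fatou's lemma near $h=0$, the Riemann–Lebesgue lemma near infinity, and positivity and continuity in between.

Choose $c_0>0$ such that $E=\{K\ge c_0\}$ has positive measure. The count $B(x)=\#\{i:x-X_i\in hE\}$ is binomial with parameters $n$ and $p_h(x)$, where $p_h/(h^d|E|)\to f$ in $L^1$ as $h\to0$. So for small $h$ we have $p_h\ge ch^d$ on a set of measure at least $c$. By Hölder's inequality,
$$\mathbb E\sqrt B\ge\frac{(\mathbb EB)^{3/2}}{(\mathbb EB^2)^{1/2}}\ge\frac{np_h}{\sqrt{1+np_h}} .$$
By the triangle inequality in $\mathbb R^n$ and (16),
$$c_0h^{-d}\,\mathbb E\sqrt{B(x)}\le\mathbb E\Big(\sum_iK_h(x-X_i)^2\Big)^{1/2}\le\sqrt8\,\mathbb E|S_n(x)|+\sqrt n\,(K_h*f)(x).$$
Integrating gives, for small $h$,
$$R_n(h,f)\ge c(1+nh^d)^{-1/2}-n^{-1/2}.\tag{18}$$

For the lower bound, use (17) when $h\ge n^{-1/5}$ and (18) otherwise. These inequalities also keep $R_n(h,f)$ bounded away from 0 for $h\notin[1/n,1]$ and large $n$, whereas $R_n^*(f)\to0$.

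(ii) Let $k=n-m$ and $b=\lfloor n/m\rfloor$. Applying (16) to $b$ blocks of length $m$ gives $\mathbb E\|S_m\|\le\sqrt{8/b}\;\mathbb E\|S_n\|$. Since
$$f_{k,h}-f_{n,h}=\frac m{nk}S_k-\frac{S_n-S_k}n,$$
we obtain $\mathbb E\|f_{k,h}-f_{n,h}\|\le2\big(m/k+\sqrt{8/b}\big)R_n(h,f)$. ∎

**Proof of the upper bounds.** Let $K$ be regular and $m=\lceil n^{0.9}\rceil$. As candidates take $f_{n-m,h}$ for $h=(1+1/n)^i/n$, $0\le i\le n^2$. By regularity, every $f_{n-m,h}$ with $h\in[1/n,1]$ is within $A/n$ of a candidate.

Condition on the first $n-m$ observations and apply Lemma 6 to the remaining $m$. By Lemma 7, the resulting risk is at most
$$c\,(1+o(1))R_n^*(f)+O\big(n^{-0.45}\sqrt{\log n}\big)=(c+o(1))R_n^*(f).$$
Here $c=3$ for the selector from part (i), and $c=2$ for the estimator from part (ii). This proves $C(K)\le3$ and completes Theorems 1 and 3. ∎

## References

1. A. Aamand, M. Aliakbarpour, J. Y. Chen, S. Silwal. How fast can you find a good hypothesis? COLT 2026; arXiv:2509.03734.
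2. A. Aamand, M. Aliakbarpour, J. Y. Chen, S. Silwal, R. Stevens, L.-Y. Zou. A good way to find good hypotheses. arXiv:2612.03066.
3. O. Bousquet, M. Braverman, K. Efremenko, G. Kol, S. Moran. Statistically near-optimal hypothesis selection. FOCS 2021; arXiv:2108.07880.
4. O. Bousquet, D. Kane, S. Moran. The optimal approximation factor in density estimation. COLT 2019; arXiv:1902.05876.
5. S.-O. Chan, I. Diakonikolas, R. Servedio, X. Sun. Near-optimal density estimation in near-linear time using variable-width histograms. NIPS 2014.
6. L. Devroye. The double kernel method in density estimation. *Ann. Inst. H. Poincaré Probab. Statist.* 25 (1989).
7. L. Devroye. On good deterministic smoothing sequences for kernel density estimates. *Ann. Statist.* 22 (1994), 886–889.
8. L. Devroye, G. Lugosi. A universally acceptable smoothing factor for kernel density estimates. *Ann. Statist.* 24 (1996), 2499–2512.
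9. L. Devroye, G. Lugosi. Nonasymptotic universal smoothing factors, kernel complexity and Yatracos classes. *Ann. Statist.* 25 (1997), 2626–2637. See also their *Combinatorial Methods in Density Estimation*, Springer, 2001.
10. L. Devroye, C. S. Penrod. Distribution-free lower bounds in density estimation. *Ann. Statist.* 12 (1984), 1250–1262.
11. P. Hall, M. P. Wand. Minimizing L₁ distance in nonparametric density estimation. *J. Multivariate Anal.* 26 (1988).
12. S. Kale, A. Shaeiri, K. Talwar. Statistically optimal and near linear time hypothesis selection. arXiv:2611.30003.
13. F. Merkl, L. Mohammadi. Optimal third root asymptotic bounds in the statistical estimation of thresholds. *Ann. Statist.* 35 (2007).
14. C. J. Stone. An asymptotically optimal window selection rule for kernel density estimates. *Ann. Statist.* 12 (1984).
15. Y. G. Yatracos. Rates of convergence of minimum distance estimators and Kolmogorov's entropy. *Ann. Statist.* 13 (1985).
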